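\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\om}{\omega}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\IEmb}{\Im\mathrm{Emb}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ccrit}{c_{\mathrm{crit}}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
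\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Symplectic balls in irrational ruled $4$-manifolds]{The homotopy type of the space of symplectic balls in irrational ruled $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a symplectic $S^2$-bundle over a surface of genus $g$, and let $\IEmb(c)$ be the space of symplectic balls of capacity $c$ in $M$. For $g=0$, Anjos, Lalonde and Pinsonnault showed that above a critical capacity this space is rationally a fibration over $M$ with fiber $S^{2e-1}\times\Omega S^{2e+1}$. We extend their theorem to every genus. The fiber becomes $X\times\Omega Y$, where $X$ and $Y$ are explicit infinite wedges of spheres, and we give the Poincar\'e series of $\IEmb(c)$ in closed form. In contrast with the rational case, the Betti numbers and the ranks of the homotopy groups grow exponentially. We also find, for every $g\geq1$ and every symplectic form, the exact range of capacities in which the center map $\IEmb(c)\to M$ is a weak equivalence. The proofs compare $\IEmb(c)$ with spaces of parabolic bundles of bounded instability.
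\end{abstract}

\maketitle

\section{Introduction}

This paper describes the space of symplectic balls in an $S^2$-bundle $(M,\om)$ over a closed oriented surface $\Sigma$ of genus $g\geq1$. Scale $\om$ so that the fiber class $F$ has area $1$. By \cite{LM}, the manifold $(M,\om)$ is then one of the following:
\begin{itemize}
\item the trivial bundle $M^0_\mu$, where the section class of square $0$ has area $\mu>0$;
\item the twisted bundle $M^1_\mu$, where the section class of square $-1$ has area $\mu>-\frac12$.
\end{itemize}
For $M=M^i_\mu$, put $\nu=\mu+i/2$, and let $B$ be the rational class with $B^2=0$ and $B\cdot F=1$. Then $[\om]=B+\nu F$. The section classes are $S_k=B-\frac k2F$ with $k\equiv i \pmod 2$. The class $S_k$ has square $-k$ and area $\nu-k/2$. Let $e\geq-1$ be the largest integer $k\equiv i\pmod 2$ with $k<2\nu$, and set
\[
m=e+g,\qquad
\ccrit=\begin{cases}\nu-e/2&\text{if $e\geq0$, that is, if $\mu>0$,}\\ 2\nu&\text{if $e=-1$.}\end{cases}
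\]

Let $\Emb(c)$ be the space of symplectic embeddings in $M$ of the closed ball $B^4(c)$ of capacity $c$. It is non-empty exactly when $c<\min(1,\sqrt{2\nu})$, see \cite{Bi}. The quotient $\IEmb(c)=\Emb(c)/U(2)$ has the homotopy type of the space of unparametrized balls \cite[\S1]{ALP}. We write $\ev:\IEmb(c)\to M$ for the map sending a ball to its center. Cohomology has rational coefficients, and $P_X(t)$ and $\widetilde P_X(t)$ are the Poincar\'e series of $X$ and its reduced version.

\subsection{Preliminary results}
For $g=0$ and $\mu>1$, Lalonde and Pinsonnault \cite{LP,Pi} proved that $\ev$ is a homotopy equivalence when $c<\ccrit$. The remaining capacities were treated by Anjos, Lalonde and Pinsonnault.

\begin{thm}[{\cite[Theorem 3.1]{ALP}}]\label{thm:ALP}
If $g=0$, $\mu>1$ and $\ccrit\leq c<1$, the homotopy fiber of $\ev$ has the rational homotopy type of $S^{2e-1}\times\Omega S^{2e+1}$.
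\end{thm}

They went on to study the minimal model and the cohomology of $\IEmb(c)$. In that case the rational homotopy has total rank six, and the Betti numbers are bounded, although infinitely many are non-zero. Later work of Anjos, K\c{e}dra and Pinsonnault \cite{AKP1,AKP2} compares spaces of several balls in $\C P^2$ with configuration spaces. In positive genus, there are stability results for the symplectomorphism groups of $M$ and of its one-point blow-up, due to McDuff \cite{M2}, Buse \cite{Bu} and Buse--Li \cite{BL}. They do not compute the space of balls.

\subsection{The general framework}
From now on $g\geq1$. The first result needs no assumption on the form or on the capacity.

\begin{thm}\label{thm:A}
Suppose that $\IEmb(c)$ is non-empty.
\begin{enumerate}
\item The map $\ev$ is a weak homotopy equivalence if and only if $c<\ccrit$.
\item If $\mu>0$ and $c\geq\ccrit$, there is $\rho>1$ such that $\sum_{r=2}^n\rk\pi_r\IEmb(c)\geq\rho^n$ for all large $n$. Moreover, $\IEmb(c)$ is not weakly equivalent to a finite dimensional CW-complex.
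\item The restriction $\IEmb(c)\to\IEmb(c')$ is a weak equivalence if $\ccrit\leq c'\leq c<\min(1,2\nu)$. It is not one if $\ccrit\leq c'<2\nu\leq c$.
\end{enumerate}
\end{thm}

Thus the homotopy type is constant above $\ccrit$ whenever the Gromov width equals the area of the fiber. On $M^0_\mu$ with $\mu<\frac12$ it changes a second time, at $c=2\mu$.

To state the computations, put $n_j=\binom{2g}{g+j}-\binom{2g}{g+j+2}$ and
\begin{align*}
Q(t)&=1+\frac{t^{g+1}}{(1-t^2)^{2g}}\sum_{j=0}^g(-1)^jn_jt^{2j},\\
T(t)&=tQ(t)+\frac1{(1-t)^{2g-1}}+\frac{t^{g+1}}{(1-t^2)^{2g}}\sum_{j=0}^gn_jt^{j}.
\end{align*}
The next two theorems assume $e\geq1$. This means $\mu>1$ for the trivial bundle and $\mu>0$ for the twisted one, so it includes the whole range of Theorem~\ref{thm:ALP}.

\begin{thm}\label{thm:B}
Let $e\geq1$ and $\ccrit\leq c<1$. Then $\ev$ has a homotopy section. Its homotopy fiber is simply connected and rationally equivalent to $X\times\Omega Y$, where $X$ and $Y$ are the wedges of spheres with
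\[
\widetilde P_X=\frac{t^{2m-1}(T-t^2Q)}{1-t^{2m}Q},\qquad
\widetilde P_Y=\frac{t^{2m+1}(T-Q)}{1-t^{2m}Q}.
\]
In particular, $\pi_r\IEmb(c)\otimes\Q\cong(\pi_rS^2\oplus\pi_rX\oplus\pi_{r+1}Y)\otimes\Q$ for $r\geq2$.
\end{thm}

\begin{thm}\label{thm:C}
Let $e\geq1$ and $\ccrit\leq c<1$. Then
\[
P_{\IEmb(c)}(t)=(1+2gt+t^2)\left(1+t^2+\frac{t^{2m-1}(1+t^3)\,T}{1-t^{2m}T}\right).
\]
\end{thm}

For example, when $g=1$ we have $Q=(1-t^2)^{-2}$ and $T=(1-t)^{-2}$, so that
\[
P_{\IEmb(c)}(t)=(1+t)^2\left(1+t^2+\frac{t^{2e+1}(1+t^3)}{(1-t)^2-t^{2e+2}}\right).
\]
In every positive genus the series has a pole in $(0,1)$, so the Betti numbers grow exponentially. Substituting $g=0$, $T=1$ and $Q=0$ in Theorem~\ref{thm:B} gives the statement of Theorem~\ref{thm:ALP}.

We also obtain an integral model of $\IEmb(c)$ (Theorem~\ref{thm:model}) and an algebraic model that determines its cohomology ring (Proposition~\ref{prop:ring}). We do not write the differential of a minimal model in closed form, and we have no closed formulas when $e\leq0$ and $c\geq\ccrit$.

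The argument has three steps.
\begin{trivlist}
\item[\textit{Step 1.}] Inflation replaces a ball by a pair $(J,p)$ such that $p$ lies on no $J$-holomorphic section of class $S_e$. This uses McDuff's approach \cite{M2} through spaces of almost complex structures.
\item[\textit{Step 2.}] As Abreu, Granja and Kitchloo \cite{AGK} did in genus zero, we pass to integrable structures one stratum at a time. The fiber of $\ev$ becomes the homotopy fiber of an inclusion $W_{e-1}\subset W_e$ of open sets of holomorphic structures on a rank two bundle.
\item[\textit{Step 3.}] We determine this inclusion rationally. The tools are the Atiyah--Bott stratification \cite{AB}, the principle that purity implies formality \cite{CH}, and an extra grading that leaves no room for higher products.
\end{trivlist}
Related computations are those of Biswas and Mu\~noz \cite{BM} on the rational homotopy of the moduli space of stable bundles, and those of Drummond-Cole and Knudsen \cite{DK} on configuration spaces of surfaces, where linear algebra close to that of Appendix~\ref{app:B} appears.

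\subsection{The duality between the two bundles}\label{ss:duality}
Blowing up a point of $M$ and contracting the proper transform of its fiber exchanges the trivial and the twisted bundle. This duality was used in \cite{Pi,ALP}. If $M=\PP(V)$ and the point is a line $p\subset V_x$, it is the Hecke transformation
\[
V'=\ker(V\to V_x/p),\qquad p'=\ker(V'_x\to V_x).
\]
It identifies the moduli stacks of pairs $(V,p)$ of the two parities, and it does not change the blown-up surface.

\subsection{Plan of the paper}
Section~\ref{se:reduction} carries out Steps 1 and 2, and Section~\ref{se:models} carries out Step 3. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{se:type}, and Theorem~\ref{thm:C} in Section~\ref{se:cohomology}. The inflation argument is in Appendix~\ref{app:A}, and the algebraic computations are in Appendix~\ref{app:B}.

\section{Reduction to holomorphic bundles}\label{se:reduction}

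\subsection{Spaces of almost complex structures}
Let $\Aa$ be the space of almost complex structures tamed by some form deformation equivalent to $\om$. Each $J\in\Aa$ determines a smooth ruling of $M$ by $J$-holomorphic spheres of class $F$, see \cite[\S2.1 and \S4]{M2}. An irreducible $J$-curve of class $S_k$ is an embedded section of this ruling.

Let $\Aa^{\leq e}$ consist of those $J$ that have no section of class $S_k$ with $k>e$. For $e\geq0$, set
\[
\Uu=\{(J,p)\in\Aa^{\leq e}\times M : \text{no $J$-section of class $S_e$ contains $p$}\}.
\]
A sequence of sections can degenerate only to a section together with fibers. Since Gromov compactness holds for $C^0$-convergent almost complex structures \cite{IS}, both $\Aa^{\leq e}$ and $\Uu$ are $C^0$-open. Put
\[
\Oo(c)=\begin{cases}\Uu&\text{if $e\geq0$ and $c\geq\ccrit$,}\\ \Aa^{\leq e}\times M&\text{otherwise.}\end{cases}
\]

Let $\Xx$ be the space of pairs $(\om',J)$ with $J\in\Aa$ and $\om'$ a symplectic form of class $[\om]$ taming $J$. Let $\Xx(c)$ be the space of triples $(\om',J,\varphi)$, where in addition $\varphi$ is an $\om'$-symplectic and $J$-holomorphic embedding of $B^4(c)$, taken modulo $U(2)$. As usual, embeddings are germs along the closed ball, and a compact family is defined on a common neighborhood of it. This convention does not change weak homotopy types.

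Forgetting $J$ is a weak equivalence on both spaces. By Moser's theorem, the projection $(\om',\varphi)\mapsto\om'$ is a fibration. Hence $\IEmb(c)$ is the homotopy fiber of $\Xx(c)\to\Xx$. By monotonicity, a closed $J$-curve through $\varphi(0)$ has area greater than $c$. So $(\om',J,\varphi)\mapsto(J,\varphi(0))$ defines a map $\Xx(c)\to\Oo(c)$ covering $\Xx\to\Aa^{\leq e}$. The following is proved in Appendix~\ref{app:A}.

\begin{thm}\label{thm:inflation}
The map $\Xx\to\Aa^{\leq e}$ is a weak equivalence. If $c<\min(1,2\nu)$, so is the map $\Xx(c)\to\Oo(c)$.
\end{thm}

\subsection{The stratification and the integrable model}
Fix a complex structure on $\Sigma$. Write $M=\PP(V)$, the bundle of lines in a smooth rank two bundle of degree $i$, with $\om$ positive on the fibers. Let $\Cc$ be the affine space of holomorphic structures on $V$ inducing a fixed one on $\det V$. Let $\Gg$ be the group of automorphisms of $V$ of determinant one. Fix a point $p\in M$ over $x\in\Sigma$, with stabilizer $\Gg_p$.

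For $k\geq1$, let $\Cc_k$ be the Harder--Narasimhan stratum on which $S_k$ is represented by a holomorphic section. It has complex codimension $k+g-1$. For $j\geq1$, let $\Pp_j\subset\Cc$ be the set on which the proper transform of some section in the blow-up at $p$ has square $-j$. Such a section is unique, by positivity of intersections. Define open sets
\[
W_n=\Cc\setminus\bigcup_{j\geq n+2}\Pp_j\qquad(n\geq-1).
\]
If $j\equiv i\pmod2$, then $\Pp_j\cup\Pp_{j+1}=\Cc_j$. Hence $W_e=\Cc\cap\Aa^{\leq e}$. For $e\geq0$, put $U=\Uu\cap(\Cc\times M)$. Its fiber over $p$ is $W_{e-1}$.

Let $\Jj\subset\Aa$ be the set of those $J$ whose ruling is the given one. Put $\Jj^{\leq e}=\Jj\cap\Aa^{\leq e}$ and $\Vv=\Uu\cap(\Jj\times M)$. The group $\Diff_0(M)$ acts transitively, with local sections, on the rulings isotopic to the given one \cite[\S2.1]{M2}. So $\Aa^{\leq e}$ and $\Uu$ are bundles over the space of these rulings, with fibers $\Jj^{\leq e}$ and $\Vv$. Consequently,
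\begin{equation}\label{eq:pullback}
\text{$\Vv\to\Jj^{\leq e}$ is the homotopy pullback of $\Uu\to\Aa^{\leq e}$.}
\end{equation}
In the same way, the action of fiber preserving diffeomorphisms shows that $\Vv\to M$ is a bundle. We write $\Vv_p$ for its fiber.

\begin{prop}\label{prop:compare}
Let $e\geq0$. The inclusion $W_e\subset\Jj^{\leq e}$ is a weak equivalence. The inclusions $W_{e-1}\subset\Vv_p$ and $U\subset\Vv$ are homology equivalences, and they are weak equivalences if $m\geq2$.
\end{prop}

\begin{proof}
By Thurston's construction of symplectic forms, $\Jj$ consists of all $J$ that preserve the vertical tangent bundle and induce the given orientations on it and on the quotient. So $\Jj$ is contractible, as is $\Cc$.

The sets $\Jj^{\leq e}$, $\Vv_p$ and $\Vv$ are obtained from $\Jj$ or $\Jj\times M$ by removing strata. In all three cases we remove the loci on which there is a section of class $S_k$, $k>e$. In the last two cases we also remove the locus on which a section of class $S_e$ passes through the point.

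On each of these loci the section is unique. Its normal Cauchy--Riemann operator, restricted in the last case to sections vanishing at the point, is injective by the similarity principle, because the relevant degree is negative. Variations of the holomorphic structure on $V$ already give every $(0,1)$-form with values in the normal bundle, and so do variations in $\Jj$. The usual Fredholm argument (compare \cite[\S2.2]{M2}) shows that the strata are co-oriented submanifolds transverse to $\Cc$, of real codimension $2(k+g-1)$ and $2m$ respectively.

Each stratum fibers over the corresponding space of smooth sections, or of pointed smooth sections. The fibers are contractible, since they are defined by requiring $J$ to preserve the tangent bundle of the section. The trace of the stratum on $\Cc$ fibers over the same space with affine fibers. Thus the inclusion is a weak equivalence on each removed stratum.

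Now add the strata one at a time. The Thom isomorphism, the five lemma and a direct limit show that
\[
H_*(\Cc\times M,U)\to H_*(\Jj\times M,\Vv)
\]
is an isomorphism, with any local coefficients coming from $M$. Hence so is $H_*(U)\to H_*(\Vv)$. The other two inclusions are treated in the same way. When all removed strata have codimension at least $4$, their removal does not change fundamental groups, and Whitehead's theorem applies.
\end{proof}

Together with Theorem~\ref{thm:inflation} and \eqref{eq:pullback}, this gives the integral model.

\begin{thm}\label{thm:model}
Let $e\geq0$, $m\geq2$ and $\ccrit\leq c<\min(1,2\nu)$. Then $\IEmb(c)$ is weakly equivalent, over $M$, to the homotopy fiber of $U\to W_e$. The homotopy fiber of $\ev$ is weakly equivalent to that of $W_{e-1}\subset W_e$. \qed
\end{thm}

If $e\geq1$, then $2\nu>1$ and $m\geq2$, so the theorem applies to all $c\in[\ccrit,1)$.

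\section{The rational models of the spaces $W_n$}\label{se:models}

By \cite{AB}, the space $B\Gg_p$ is simply connected and has cohomology
\[
R=\Q[\alpha,y]\otimes\Lambda(\psi_1,\dots,\psi_{2g}),\qquad|\alpha|=|y|=2,\quad|\psi_l|=3.
\]
The generators are recalled in Appendix~\ref{app:B}. Let $I_{n+2}$ be the kernel of $R\to H^*_{\Gg_p}(W_n)$, and consider the Koszul algebra
\[
D_n=(R/I_{n+2})\otimes\Lambda(a,w)\otimes\Q[v_1,\dots,v_{2g}],\qquad da=\alpha,\quad dw=y,\quad dv_l=\psi_l,
\]
where $|a|=|w|=1$ and $|v_l|=2$. Give $D_n$ a second multiplicative grading $\epsilon$, equal to the degree on $R$, with $\epsilon(a)=\epsilon(w)=-1$ and $\epsilon(v_l)=0$. The differential raises $\epsilon$ by $3$. We call $\epsilon-3$ the \emph{level} of a cohomology class. Put
\[
b_n=2(n+g-2),\qquad s_0=\max(2,2g-1)\leq2g.
\]
The next proposition is proved in Appendix~\ref{app:B}.

\begin{prop}\label{prop:algebra}
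Let $n\geq-1$.
\begin{enumerate}
\item $H^*_{\Gg_p}(W_n)=R/I_{n+2}$.
\item $\tH^*(D_n)$ has Poincar\'e series $t^{2(n+g)+1}T$, and its levels lie in $[b_n,b_n+s_0]$. The part of level $b_n+s_0$ is infinite dimensional. If $g\geq2$, the part of level $b_n$ is spanned by one class, of odd degree.
\item For $n\geq0$, the image of $\tH^*(D_n)\to\tH^*(D_{n-1})$ has Poincar\'e series $t^{2(n+g)+1}Q$. It contains every class of level at least $b_{n-1}+2g$.
\item For $n\geq1$, the map $\tH^*(D_n)\to\tH^*(D_{n-2})$ is zero.
\item If $g=1$, then $D_0$ is quasi-isomorphic, as a bigraded algebra, to $\Q\oplus\tH^*(D_0)$ with zero differential and zero product on $\tH^*$.
\end{enumerate}
\end{prop}

\begin{lemma}\label{le:formal}
For every $n$, the sequence $D_n\to D_{n-1}\to\dots\to D_{-1}$ is a rational model of $W_{-1}\subset\dots\subset W_n$.
\end{lemma}

\begin{proof}
The homotopy quotient $(W_n)_{h\Gg_p}$ is the homotopy type of a moduli stack of pairs $(V,p)$. The bundles involved form a bounded family. So the usual Quot scheme construction presents these stacks as quotients $[Z_{-1}/G]\subset\dots\subset[Z_n/G]$ of smooth varieties by one linear algebraic group. By Proposition~\ref{prop:algebra}(1), their cohomology is generated by K\"unneth components of Chern classes. Hence $H^r$ is pure of weight $r$.

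We use the following theorem of Cirici and Horel \cite[\S8]{CH}. On complex varieties, Sullivan's functor $A_{PL}$ is naturally quasi-isomorphic to a functor to commutative differential graded algebras with an additional weight grading, which in cohomology is the graded space of Deligne's weight filtration. Apply it to the simplicial varieties $Z_j\times G^\bullet$, and take the Thom--Whitney totalization weight by weight. The result is a weight graded model of our sequence of stacks, with $H^r$ concentrated in weight $r$.

Consider the subalgebra spanned by the elements whose degree is smaller than their weight and by the cocycles whose degree equals their weight. It maps naturally and quasi-isomorphically both to the model and to its cohomology. So the sequence of stacks is formal.

Since $R$ is free, it is the minimal model of $B\Gg_p$, and a morphism out of $R$ is determined up to homotopy by its effect on cohomology. Thus $R\to R/I_{n+2}\to\dots\to R/I_1$ models the stacks together with their maps to $B\Gg_p$. By the Eilenberg--Moore theorem, the fibers $W_j$ of these maps are modeled by $(R/I_{j+2})\otimes^L_R\Q=D_j$.
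\end{proof}

We now use homotopy transfer \cite{Ka}. The space $\tH^*(D_n)$ carries a $C_\infty$-structure $(\mm_r)_{r\geq2}$ that determines $D_n$ up to quasi-isomorphism. A map of algebras is represented by a $C_\infty$-morphism $(f_r)_{r\geq1}$. Choose the contractions to be homogeneous for both gradings. The contracting homotopy lowers $\epsilon$ by $3$, so $\mm_r$ changes $\epsilon$ by $3(2-r)$ and $f_r$ changes it by $3(1-r)$. On classes of levels $\lambda_1,\dots,\lambda_r$, this says that
\begin{equation}\label{eq:level}
\text{$\mm_r$ takes values in level $\textstyle\sum\lambda_j+3$, and $f_r$ in level $\textstyle\sum\lambda_j$.}
\end{equation}

\begin{prop}\label{prop:W}
\begin{enumerate}
\item For $n\geq0$, the space $W_n$ is simply connected and is rationally a wedge of spheres, with $\widetilde P_{W_n}=t^{2(n+g)+1}T$.
\item For $n\geq1$, the inclusion $W_{n-1}\subset W_n$ is rationally the composite $X_0\vee X_1\to X_0\to X_0\vee X_2$ of a projection and an inclusion. Here the $X_j$ are wedges of spheres, and $\widetilde P_{X_0}=t^{2(n+g)+1}Q$.
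\item For $n\geq1$, the map $W_{n-2}\to(W_n)_\Q$ is null-homotopic.
\item For $n\geq0$, there is a homotopy retraction $q$ of $(W_n)_\Q$ onto a wedge of two rational spheres whose restriction to $W_{n-1}$ is null-homotopic.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The complement of $W_n$ in $\Cc$ has real codimension at least $4$, so $W_n$ is simply connected. It remains to show that all $\mm_r$ vanish. For $(g,n)=(1,0)$ we may use the trivial structure, by Proposition~\ref{prop:algebra}(5). Otherwise $b_n\geq0$, and the values of $\mm_r$ have level at least
\[
2b_n+3=b_n+2n+2g-1.
\]
For $n\geq1$ this exceeds $b_n+s_0$. For $n=0$ and $g\geq2$ it equals $b_n+s_0$, so only $\mm_r(\xi,\dots,\xi)$ can be non-zero, where $\xi$ is the class of level $b_0$. Since $\xi$ has odd degree, $\xi^{\otimes r}$ is a multiple of a shuffle product in the bar construction. A $C_\infty$-operation vanishes on such products.

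(2) Let $(f_r)$ represent $D_n\to D_{n-1}$. For $r\geq2$, the values of $f_r$ have level at least $2b_n\geq b_{n-1}+2g$. By Proposition~\ref{prop:algebra}(3), they lie in the image of $f_1$. Composing with a linear right inverse of $f_1$ on its image, write $f_r=f_1\phi_r$, where $\phi_r$ vanishes on shuffles. Both $C_\infty$-structures are trivial, so $\phi=(\mathrm{id},\phi_2,\phi_3,\dots)$ is an automorphism and $f=f_1\circ\phi$. Our map is therefore equivalent to the linear map $f_1$ between algebras with trivial products. Splitting off its kernel and its image gives the claim.

(3) Here $f_1=0$ by Proposition~\ref{prop:algebra}(4). The other $f_r$ vanish because $2b_n>b_{n-2}+2g$.

(4) Choose two independent homogeneous classes of level $b_n+s_0$. By (1), their span defines a retraction $q$ onto a wedge of two rational spheres. As $b_n+s_0\geq0$, every $f_r$ sends these classes to level at least $b_n+s_0>b_{n-1}+s_0$, hence to zero.
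\end{proof}

\section{Homotopy type of the space of embedded symplectic balls}\label{se:type}

\subsection{The fiber of the center map}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We use Theorem~\ref{thm:model}. Over a point of $W_{e-2}$, the fiber of $U\to W_e$ is all of $M$. This gives the homotopy section. The fiber $\Phi$ of $\ev$ is the homotopy fiber of $W_{e-1}\subset W_e$. The complement has codimension $2m\geq4$, so $\Phi$ is simply connected.

By Proposition~\ref{prop:W}(2), $\Phi$ is rationally the homotopy fiber of $X_0\vee X_1\to X_0\vee X_2$, where
\[
\widetilde P_{X_0}=t^{2m+1}Q,\qquad\widetilde P_{X_1}=t^{2m-1}(T-t^2Q),\qquad\widetilde P_{X_2}=t^{2m+1}(T-Q).
\]
This map commutes with the projections to $X_0$. Its homotopy fiber is unchanged if we replace its source and target by the homotopy fibers of these projections, which are
\[
X=X_1\wedge(\Omega X_0)_+,\qquad Y=X_2\wedge(\Omega X_0)_+.
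\]
These spaces are suspensions, hence rationally wedges of spheres. They have the stated Poincar\'e series because $P_{\Omega X_0}=(1-t^{2m}Q)^{-1}$. The induced map $X\to Y$ factors through the homotopy fiber of the identity of $X_0$, so it is null-homotopic. Therefore $\Phi\simeq_\Q X\times\Omega Y$.
\end{proof}

\subsection{The capacity $2\nu$}
When the base is small, curves of class $2B$ give a further obstruction.

\begin{prop}\label{prop:bisection}
Let $c'<2\nu\leq c<1$. If $e=0$, assume also that $c'\geq\ccrit$. Then $\IEmb(c)\to\IEmb(c')$ is not a weak equivalence.
\end{prop}

\begin{proof}
Here $e\leq0$. Let $\Oo_p$ be the fiber of the bundle $\Oo(c')\to M$. It consists of those $J$ for which all sections have square at least $0$, and all sections through $p$ have square at least $1$. Thus $\Oo_p\cap\Cc=W_{-1}$. Let $\Zz\subset\Oo_p$ be the closed set of those $J$ for which an effective $J$-holomorphic divisor of class $2B$ passes through $p$.

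For $J\in\Oo_p$, every irreducible curve of class $aB+bF$ has $b\geq0$, by \eqref{eq:adjunction} below if $a\geq2$. So a divisor of class $2B$ contains no fiber. If it passes through $p$, it cannot be a sum of two sections of class $B$. It is therefore reduced and irreducible. Equality holds in \eqref{eq:adjunction}, so it is embedded, of genus $2g-1$. It is unique because $(2B)^2=0$. Its normal operator is injective on sections vanishing at $p$. Hence $\Zz$ is a co-oriented submanifold of codimension $4g-2$, and it has a class $[\Zz]\in H^{4g-2}_{\Gg_p}(\Oo_p)$.

Suppose that the restriction is a weak equivalence. By Theorem~\ref{thm:inflation}, so is $\Xx(c)\to\Oo(c')$, and so is the $\Gg_p$-equivariant map between the fibers of these two spaces over $p$. The image of the latter map misses $\Zz$, because $2B$ has area $2\nu\leq c$. Hence $[\Zz]=0$.

On the other hand, $\Gg_p/\{\pm1\}$ acts freely on $W_{-1}$, and the quotient is a smooth projective variety. Indeed, after applying the duality of \S\ref{ss:duality} if $i=0$, it is a $\C P^1$-bundle over the moduli space of stable bundles of fixed odd determinant. For a point of $\Zz\cap W_{-1}$, the curve is an unramified double cover of $\Sigma$, by Riemann--Hurwitz. A holomorphic vector field on $\C P^1$ can take arbitrary values at two distinct points. So variations in $\Cc$ give all $(0,1)$-forms with values in the normal bundle, and $W_{-1}$ is transverse to $\Zz$. Thus $[\Zz]$ restricts to the class of a closed complex submanifold of the projective variety.

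This submanifold is not empty. Take $V=\pi_*L$, where $\pi$ is a connected unramified double cover of $\Sigma$ and $L$ is chosen to give the right determinant. Then $\PP(V)$ contains an irreducible curve of class $2B$, which a gauge transformation moves through $p$. Positivity of intersections with this curve shows that the resulting structure lies in $W_{-1}$. So $[\Zz]\neq0$, a contradiction.
\end{proof}

\subsection{Arbitrary forms and capacities}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Theorem~\ref{thm:inflation} shows that $\ev$ is a weak equivalence for $c<\ccrit$, and it gives the first statement of (3). Proposition~\ref{prop:bisection} gives the second statement of (3), and the converse in (1) when $e=-1$. When $e\geq0$, that converse follows from (2), which we now prove.

Let $e\geq0$ and $c\geq\ccrit$. We do not assume $c<2\nu$. By the first part of Theorem~\ref{thm:inflation}, $\IEmb(c)$ is the homotopy fiber of $\Xx(c)\to\Aa^{\leq e}$, and this map factors through $\Uu$. Pull it back to $\Jj^{\leq e}\simeq W_e$. By \eqref{eq:pullback}, the kernel of the connecting map
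\[
\partial:\pi_r(W_e)\otimes\Q\to\pi_{r-1}(\IEmb(c))\otimes\Q
\]
lies in the image of $\pi_r(\Vv)\otimes\Q$. For $r\geq4$ we have $\pi_r(M)\otimes\Q=0$, so this is the image of $\pi_r(\Vv_p)\otimes\Q$.

Let $q$ be the retraction of Proposition~\ref{prop:W}(4) with $n=e$. Its target is rational and simply connected, and $W_{e-1}\subset\Vv_p$ is a homology equivalence. So $q$ is null-homotopic on $\Vv_p$, and $\ker\partial\subset\ker q_*$ for $r\geq4$. The map $q_*$ is onto the rational homotopy of a wedge of two spheres, which is a free graded Lie algebra on two generators. This gives the exponential lower bound.

That wedge has rational homotopy in arbitrarily high odd degrees. So there is $\gamma\in\pi_{2r+1}(W_e)$, with $r\geq2$, such that $\partial\gamma\neq0$. The composite $\Omega S^{2r+1}\to\Omega W_e\to\IEmb(c)$ is injective on rational homotopy and lifts to the universal cover. The mapping theorem \cite[Theorem 28.6]{FHT} says that if a map of simply connected spaces is injective on rational homotopy, then the rational category of the source is at most that of the target. Since $\Omega S^{2r+1}$ has infinite rational category, so does the universal cover of $\IEmb(c)$. This is impossible for a finite dimensional complex.
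\end{proof}

\section{Rational cohomology}\label{se:cohomology}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For a space $A$ over $W_e$, let $\widehat A$ be its pullback along the path fibration of $W_e$. Then $\widehat W_e$ is contractible and $\widehat U\simeq\IEmb(c)$. By parts (1) and (3) of Proposition~\ref{prop:W} and by Proposition~\ref{prop:algebra}(2),
\[
P_{\widehat W_{e-2}}=P_{W_{e-2}}\,P_{\Omega W_e}=\frac{1+t^{2m-3}T}{1-t^{2m}T}.
\]
The complement of $W_{e-2}$ in $W_e$ is $\Cc_e$, of codimension $2m-2$. The Thom isomorphism gives $t^{2m-2}P_{\widehat\Cc_e}=t\,(P_{\widehat W_{e-2}}-1)$, that is,
\[
P_{\widehat\Cc_e}=\frac{(1+t^3)\,T}{1-t^{2m}T}.
\]
The complement of $U$ in $W_e\times M$ is the universal negative section. It is a copy of $\Cc_e\times\Sigma$, of codimension $2m$. Hence the pair $(\widehat W_e\times M,\widehat U)$ has Poincar\'e series $t^{2m}P_\Sigma P_{\widehat\Cc_e}$. Since $\ev$ has a homotopy section, the exact sequence of this pair splits, and
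\[
P_{\IEmb(c)}=P_M+t^{2m-1}P_\Sigma P_{\widehat\Cc_e}.
\]
As $P_M=(1+t^2)P_\Sigma$, this is the stated formula.
\end{proof}

\begin{prop}\label{prop:ring}
Let $e\geq1$ and $\ccrit\leq c<1$. The derived tensor product $H^*_\Gg(U)\otimes^L_{H^*_\Gg(W_e)}\Q$ is a commutative model of $\IEmb(c)$. In particular, as rings,
\[
H^*(\IEmb(c))\cong\Tor^{H^*_\Gg(W_e)}(H^*_\Gg(U),\Q).
\]
\end{prop}

\begin{proof}
The ring $H^*_\Gg(W_e)$ is a quotient of $H^*(B\Gg)$ by \cite{AB}, so it is pure. The same holds for $H^*_\Gg(W_e\times M)$, by the projective bundle formula. The torus in the stabilizer of a split bundle acts with non-zero weights on the normal bundle of $\Cc_e\times\Sigma$. So the equivariant Euler class is not a zero divisor, and $H^*_\Gg(U)$ is the quotient of $H^*_\Gg(W_e\times M)$ by the image of the Gysin map. It is therefore pure. As in Lemma~\ref{le:formal}, the map $U_{h\Gg}\to(W_e)_{h\Gg}$ is formal. Its target is simply connected and its homotopy fiber is $\IEmb(c)$, so the Eilenberg--Moore theorem applies.
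\end{proof}

\appendix

\section{Inflation and blowing down in families}\label{app:A}

\subsection{Positivity}
Let $J\in\Aa$ be integrable near $p$, and let $E$ be the exceptional curve of the blow-up at $p$. The canonical class is $K=-2B+(2g-2)F+E$. Apart from $E$, $F-E$ and the fibers, an irreducible curve has class $aB+bF-nE$ with $a\geq1$ and $0\leq n\leq a$. Its normalization, of genus $h$, maps to $\Sigma$ with degree $a$. Kneser's inequality and the adjunction inequality give
\begin{equation}\label{eq:adjunction}
a(2g-2)\leq2h-2\leq a(2g-2)+2b(a-1)-n(n-1).
\end{equation}
The same holds on $M$ itself, for any $J\in\Aa$, with $n=0$.

\begin{lemma}\label{le:positive}
All classes in some neighborhood of $[\om]$ are positive on all $J$-curves, for all $J\in\Aa^{\leq e}$. If $c<\min(1,2\nu)$, all classes in some neighborhood of $[\om]-cE$ are positive on all curves of the blow-up, for all $(J,p)\in\Oo(c)$ with $J$ integrable near $p$.
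\end{lemma}

\begin{proof}
On $M$, sections have $b\geq-e/2>-\nu$, and curves with $a\geq2$ have $b\geq0$. This proves the first statement.

On the blow-up, $E$, $F-E$ and $F$ have positive area. If $a\geq2$, then $b\geq n(n-1)/(2a-2)\geq0$. As $c<1$ and $c<2\nu$, we get
\[
a\nu+b-cn>c\left(\frac a2+\frac{n(n-1)}{2(a-1)}-n\right)=\frac{c\,(a-n)(a-n-1)}{2(a-1)}\geq0.
\]
A section $S_k-nE$ has $k\leq e$ and $n\leq1$. Its area is at least $\nu-e/2>0$ unless $(k,n)=(e,1)$. If $e\geq0$, this last case is excluded by the definition of $\Oo(c)$ when $c\geq\ccrit$, and has area $\ccrit-c>0$ otherwise. If $e=-1$, the area is $\nu+\frac12-c\geq2\nu-c>0$. Only finitely many strict inequalities on $(\nu,c)$ were used, so the conclusion holds in a neighborhood.
\end{proof}

\subsection{Inflation}
Put $d(A)=\frac12(A^2-K\cdot A)$. We use two known results, on $M$ and on its blow-up.
\begin{itemize}
\item Let $A$ be an integral class with $A^2>0$ and $A\cdot F>0$ that is positive on the exceptional classes. Then for all large $q$, all tamed $J$ and any $d(qA)$ points, some effective $J$-holomorphic divisor of class $qA$ passes through these points. This follows from Taubes' theorem \cite{Ta}, the wall crossing formula \cite{LL} and Gromov compactness; see \cite[\S2]{M1}.
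\item If $\om'$ tames $J$ and $C$ is an embedded $J$-curve with $C^2\geq0$, then every class $[\om']+s[C]$ with $s\geq0$ contains a form taming $J$ (\cite{M2}, with a complete proof in \cite[Lemma 1.1]{CPP}).
\end{itemize}

\begin{lemma}\label{le:generic}
Let $(J_t)$ be a family in $\Aa^{\leq e}$ parametrized by a disc $\Delta$. After an arbitrarily small perturbation, every $J_t$ is tamed by a form of class $[\om]$.

Suppose further that $c<\min(1,2\nu)$, that $(J_t,p)\in\Oo(c)$, and that all $J_t$ are standard on a fixed closed coordinate ball about $p$. Then there is $c'>c$ such that, after an arbitrarily small perturbation outside this ball, the blow-up of every $J_t$ is tamed by a form of class $[\om]-c'E$.
\end{lemma}

\begin{proof}
Take $c'$ close to $c$. By Lemma~\ref{le:positive}, the target class is interior to the cone spanned by finitely many integral classes $A$, of positive square, such that $A$ and $A-K$ are positive on all curves, for all structures near the family. Passing to multiples, we may assume that each $A$ is represented through any $d(A)$ points. The classes of forms taming a given structure form an open convex cone. By inflation, it is therefore enough to represent each $A$, for every $t$, by a disjoint union of embedded curves of non-negative square.

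For an irreducible curve $C$ of geometric genus $h$, let $\iota(C)=-K\cdot C+h-1$ be half its index. By adjunction, $\iota(C)\leq d(C)$, with equality only if $C$ is embedded. Adjunction also shows that $\iota(C)\geq1$ implies $C^2\geq0$. Given a set of $d(A)$ points, call $C$ \emph{overloaded} if it contains more than $\max(0,\iota(C))$ of them.

Consider a divisor of class $A$ through these points, with no overloaded component. Let $C_1,\dots,C_s$ be its distinct components with $\iota\geq1$. Write the divisor as $P+N$, with $P=\sum C_l$ and $N$ effective. Then
\[
d(A)\leq\sum\iota(C_l)\leq\sum d(C_l)\leq d(P)=d(A)-\tfrac12\big(P\cdot N+(A-K)\cdot N\big).
\]
Here $P\cdot N\geq0$, and $(A-K)\cdot N>0$ unless $N=0$. So $N=0$ and equality holds throughout. The $C_l$ are thus embedded and disjoint, as required.

Now choose $r>\frac12\dim\Delta$ disjoint sets of $d(A)$ points, outside the ball. Perturb the family so that all parametrized moduli spaces of finitely many distinct simple curves, each passing through some of these points, are regular \cite[Chapter 3]{MS}. Every such curve meets the region where perturbations are allowed.

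Suppose that for some $t$ each of the $r$ sets has an overloaded curve, and choose one for each set. A curve $C$ chosen $k$ times contains at least $\iota(C)+k$ of the points. So the chosen curves lie in a moduli space of dimension at most $\dim\Delta-2r<0$, which is impossible. Hence, for every $t$, one of the sets has no overloaded curve.
\end{proof}

\subsection{Blowing down}
The next lemma is a version of the blow-down construction of McDuff and Polterovich \cite{MP}.

\begin{lemma}\label{le:down}
Let $\varphi$ be a $J$-holomorphic chart centered at $p$. Suppose that the blow-up of $J$ is tamed by a form $\widetilde\om$ of class $[\om]-c'E$, with $c'>c$. Then for all small $\delta>0$, the structure $J$ is tamed by a form of class $[\om]$ for which $z\mapsto\varphi(\delta z)$ is symplectic near $B^4(c)$.
\end{lemma}

\begin{proof}
In the chart put $r=\log|z|^2$. Normalize $d^c$ so that $\om_{FS}=dd^cr$ has area $1$ on $E$. The standard form is then $dd^c(\pi\exp r)$. Near $E$ we have $\widetilde\om=c'\om_{FS}+d\eta$, with $\eta$ smooth on the blow-up. For a tangent vector $\xi$, put $h^2=\om_{FS}(\xi,J\xi)$ and $n^2=dr\wedge d^cr(\xi,J\xi)$. There are constants $C$ and $0<\kappa<\min(c'-c,c'/2)$ such that, near $E$,
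\[
\widetilde\om(\xi,J\xi)\geq2\kappa h^2,\qquad|dr\wedge\eta(\xi,J\xi)|\leq Cn(h+|z|n).
\]

Let $L$ be large. Take a cut-off function $\chi(r)$ that vanishes for $r\leq-2L$, equals $1$ for $r\geq-L$, and satisfies $|\chi'|\leq2/L$. Take a convex function $f(r)$ with $f'(-2L)=c'-\kappa$, with $f''=\kappa/(2L)$ on $[-2L,-L]$, and with $f'=c'$ for $r\geq-L+1$. Set
\[
\om'=dd^cf+d(\chi\eta)=\chi\widetilde\om+(f'-\chi c')\om_{FS}+f''dr\wedge d^cr+\chi'dr\wedge\eta.
\]
This form equals $\widetilde\om$ for $r\geq-L+1$. For $r\geq-L$ we have $\om'(\xi,J\xi)\geq\frac12\widetilde\om(\xi,J\xi)$. On $[-2L,-L]$ we have
\[
\om'(\xi,J\xi)\geq\kappa h^2+\frac{\kappa}{2L}n^2-\frac{2C}{L}\,n\big(h+\exp(-L/2)\,n\big),
\]
which is positive definite for large $L$.

For $r\leq-2L$ we have $\om'=dd^cf$, and $f'(-2L)>c$. For every small $\delta$ we can therefore continue $f$ with $f''>0$, in such a way that $f'=\pi\delta^{-2}\exp r$ on a neighborhood of $\delta B^4(c)$. The resulting form extends over $p$ and has the required properties.
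\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inflation}]
In each case we solve, up to homotopy, a lifting problem over a disc $\Delta$ with a given lift over $\partial\Delta$. Taming is an open condition on $J$ and a convex condition on the form. So the first statement follows from Lemma~\ref{le:generic} and a partition of unity on $\Delta$.

For the second statement we work before dividing by $U(2)$. Let $\Yy$ be the space of pairs $(J,\varphi)$, where $\varphi$ is a $J$-holomorphic embedding of $B^4(c)$ and $(J,\varphi(0))\in\Oo(c)$.

The $1$-jet map from $\Yy$ to the bundle of complex frames over $\Oo(c)$ is a weak equivalence. Indeed, replacing $\varphi(z)$ by $\varphi(sz)$ only rescales the frame. After such a dilation, the charts given over $\partial\Delta$ extend to smooth charts $\varphi_t$ over $\Delta$ with the prescribed jets. The structure $J_t$ is standard in the chart $\varphi_t$ at its center. A $C^0$-small homotopy, constant over $\partial\Delta$, makes it standard on a small ball. This homotopy stays in $\Oo(c)$, and a second dilation gives the lift.

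It remains to lift a family $(J_t,\varphi_t)$ in $\Yy$, given forms $\om_t$ over $\partial\Delta$. By isotopy extension we may assume that $\varphi_t=\varphi$ is constant. Apply Lemmas~\ref{le:generic} and~\ref{le:down} and a partition of unity. After a small perturbation of $J_t$, we obtain $\delta>0$ and forms $\om'_t$, $t\in\Delta$, of class $[\om]$, that tame $J_t$ and make $\varphi(\delta\,\cdot)$ symplectic.

For $s\in[\delta,1]$, choose radial diffeomorphisms $\rho_s$, supported in a ball slightly larger than $B^4(c)$, with $\rho_s(z)=z/s$ near $sB^4(c)$ and $\rho_1=\mathrm{id}$. The pullback of the standard form by a radial diffeomorphism is K\"ahler. So $(\rho_s^*\om_t,J_t,\varphi(s\,\cdot))$ lifts the homotopy $(J_t,\varphi(s\,\cdot))$ over $\partial\Delta$. At $s=\delta$, interpolate linearly between $\rho_\delta^*\om_t$ and $\om'_t$. This solves the lifting problem. Dividing by $U(2)$ completes the proof, since $\mathrm{GL}_2(\C)/U(2)$ is contractible.
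\end{proof}

\section{Algebraic computations}\label{app:B}

This appendix proves Proposition~\ref{prop:algebra}.

\subsection{Conventions}
Let $\gamma_1,\dots,\gamma_{2g}$ be a symplectic basis of $H^1(\Sigma)$, and let $\sigma$ be the class of a point. For the universal bundle on $\Sigma\times B\Gg$, write
\[
c_1^2-4c_2=\beta+2\sum\gamma_l\psi_l-2\sigma\alpha.
\]
The classes $\alpha,\beta,\psi_l$ freely generate $H^*(B\Gg)$ \cite{AB}. The space $B\Gg_p$ is a $\C P^1$-bundle over $B\Gg$. If $y$ is the first Chern class of the vertical tangent line at $p$, then $y^2=\beta$, and we obtain the ring $R$.

The duality of \S\ref{ss:duality} preserves the strata $\Pp_j$. From $\ch V'=\ch V-\sigma\exp(y/2)$, we see that it replaces $(\alpha,y,\psi_l)$ by $(\alpha+y,-y,\psi_l)$. When studying $\Pp_j\cup\Pp_{j+1}$ modulo $y$, we may thus assume that $j\equiv i\pmod2$, so that this union is $\Cc_j$.

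By \cite{AB}, $(\Cc_j)_{h\Gg}\simeq\mathrm{Jac}(\Sigma)\times B\C^*$. Write the first Chern class of the normal bundle of the negative section as $z+\sum\gamma_lu_l-j\sigma$, and put $\theta=\sum_{l=1}^gu_lu_{l+g}$. The duality twists this line bundle at $x$ only, so it preserves the $u_l$. We have $H^*_\Gg(\Cc_j)=\Lambda(u)[z]$. The square of this Chern class is $c_1^2-4c_2$, so restriction is given by
\begin{equation}\label{eq:restriction}
\beta\mapsto z^2,\qquad\psi_l\mapsto zu_l,\qquad\alpha\mapsto jz+\theta.
\end{equation}
Hence $H^*_{\Gg_p}(\Cc_j)=\Lambda(u)[z,y]/(y^2-z^2)$. The divisor $\Pp_{j+1}$ has class $(y+z)/2$. Both $\Pp_j$ and $\Pp_{j+1}$ have equivariant cohomology $\Lambda(u)[y]$, with $z=-y$ and $z=y$ respectively.

\subsection{The ideals $I_j$}
The stratum $\Pp_j$ has complex codimension $j+g-1$, and $\C^*$ acts on its normal bundle with non-zero weights. So its Euler class is not a zero divisor, and the Gysin sequences split, as in \cite{AB}. This proves part (1) of the proposition. It also gives, for $j\equiv i\pmod 2$ in the second formula,
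\[
I_j/I_{j+1}=\Lambda(u)[y]\,\tau_j,\qquad I_j/I_{j+2}=H^*_{\Gg_p}(\Cc_j)\,\tau_j.
\]
Here the Thom class $\tau_j$ has degree $2(j+g-1)$, and it spans $I_j$ in this lowest degree.

Put $\bar I_k=I_k/yI_k$. The quotients above have no $y$-torsion. So $\bar I_k$ is filtered by the $\bar I_j$, $j\geq k$, with successive quotients $\Lambda(u)\tau_j$. By \eqref{eq:restriction} and the duality, for every $j$ and every $f\in\Lambda(u)$,
\begin{equation}\label{eq:action}
\alpha\cdot f\tau_j\equiv\theta f\tau_j\pmod{\bar I_{j+1}},\qquad\psi_l\cdot f\tau_j\equiv2u_lf\tau_{j+1}\pmod{\bar I_{j+2}}.
\end{equation}

\begin{lemma}\label{le:mumford}
The image of $\tau_j$ in $R/(y,\psi)=\Q[\alpha]$ is non-zero.
\end{lemma}

\begin{proof}
We use Mumford's construction of relations \cite{AB,Ki}. Assume that $j\equiv i\pmod 2$. Let $L$ be the Poincar\'e bundle of degree $(i+j)/2$, normalized at $x$. On $W_{j-2}$ there is no non-zero map from a line bundle of this degree to $V$. So over $W_{j-2}$ the class $-R\pi_*(L^{-1}\otimes V)$ is that of a vector bundle of rank $j+2g-2$. The integral of its Chern class $c_{j+2g-1}$ over the Jacobian is therefore an element of $I_j$ of degree $2(j+g-1)$, that is, a multiple of $\tau_j$.

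Modulo $(y,\psi)$ we have $\ch V=2+i\sigma-\sigma\alpha/2$. By Grothendieck--Riemann--Roch, the Chern character of $-R\pi_*(L^{-1}\otimes V)$ is then its rank plus $\alpha/2+2\Theta$, where $\Theta$ is the theta class. The total Chern class is $\exp(\alpha/2+2\Theta)$, and the integral is a non-zero multiple of $\alpha^{j+g-1}$.
\end{proof}

\subsection{The Koszul homology}
Let $\Omega=\Lambda(u)\otimes\Q[v]$, with the derivation $\delta v_l=u_l$. This is the algebra of polynomial differential forms on $\Q^{2g}$. A superscript will denote the degree in $u$. Put
\[
Z=\ker\delta,\qquad\Gamma=\ker(\theta:\Omega\to\Omega),\qquad N=Z\cap\Gamma.
\]

\begin{lemma}\label{le:tor}
For $k\geq1$ there is an isomorphism, preserving the degree and $\epsilon$,
\[
\Tor^R(I_k,\Q)\cong\Q\,\tau_{k+1}\oplus(Z/\theta Z)\,\tau_k\oplus aN\,\tau_k.
\]
The map $\Tor^R(I_{k+2},\Q)\to\Tor^R(I_k,\Q)$ is zero.
\end{lemma}

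\begin{proof}
Since $y$ is regular on $I_k$, the Tor group is the cohomology of $\bar I_k\otimes\Q[v]\otimes\Lambda(a)$. Let $H_k$ be the cohomology of $\bar I_k\otimes\Q[v]$. There is a natural exact sequence
\begin{equation}\label{eq:alpha}
0\to\coker(\alpha|H_k)\to\Tor^R(I_k,\Q)\to a\ker(\alpha|H_k)\to0.
\end{equation}

Compute $H_k$ from the filtration by the $\bar I_j$. By \eqref{eq:action}, the first page is $\bigoplus_{j\geq k}\Omega\tau_j$, with differential $f\tau_j\mapsto2(\delta f)\tau_{j+1}$. By the Poincar\'e lemma, the second page is
\[
Z\tau_k\oplus\bigoplus_{j>k}\Q\tau_j.
\]
A later differential could only hit some $\tau_j$. As $\bar I_{j+1}$ vanishes in the degree of $\tau_j$, this would put $\tau_j$ in $(y,\psi)I_k$, contrary to Lemma~\ref{le:mumford}. We obtain an exact sequence of $\Q[\alpha]$-modules
\[
0\to H'_k\to H_k\to Z\tau_k\to0,
\]
where $H'_k$ is the image of $H_{k+1}$ and has basis $(\tau_j)_{j>k}$.

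By Lemma~\ref{le:mumford} again, $\alpha\tau_j\neq0$ in $H_k$. So $H'_k$ is free over $\Q[\alpha]$ on $\tau_{k+1}$. On $Z\tau_k$, the element $\alpha$ acts as $\theta$. For degree reasons, the connecting map $N\tau_k\to\Q\tau_{k+1}$ could be non-zero only on constants, and $N$ contains no non-zero constant because $g\geq1$. The first statement now follows from \eqref{eq:alpha}.

The map $H_{k+2}\to H_{k+1}$ has image $H'_{k+1}$, on which $\alpha$ is injective. So $\Tor^R(I_{k+2},\Q)$ maps into $\coker(\alpha|H_{k+1})$. This in turn maps into $\Q\tau_{k+1}\subset\coker(\alpha|H_k)$. The degree of $\tau_{k+1}$ is smaller than every degree occurring in $\Tor^R(I_{k+2},\Q)$, so the composite is zero.
\end{proof}

We now count dimensions. Multiplication by $\theta$ from $\Omega^q$ to $\Omega^{q+2}$ is injective for $q\leq g-1$ and surjective for $q\geq g-1$. Thus $\Gamma^q=0$ for $q<g$, and the Poincar\'e series are
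\[
\Gamma^{g+j}(t)=\frac{n_jt^{g+j}}{(1-t^2)^{2g}},\qquad\Omega(t)=\frac1{(1-t)^{2g}},\qquad Z(t)=1+\frac{\Omega(t)-1}{1+t}.
\]
If $q\geq g+2$, a closed $q$-form is $\delta(\theta f)=\theta\,\delta f$ for some $f$. So $Z/\theta Z$ lies in $u$-degrees at most $g+1$.

Next, $\delta:\Gamma^q\to N^{q+1}$ is onto for $q\geq g$. Indeed, if $\delta f\in N^{q+1}$, then $\theta f$ is a closed $(q+2)$-form. Hence $\theta f=\theta\,\delta f'$ for some $f'$, and $f-\delta f'\in\Gamma^q$. It follows that $\Gamma^q(t)=N^q(t)+tN^{q+1}(t)$ for $q\geq g$, and therefore
\[
tN^g(t)=Q-1,\qquad(1+t)N(t)=\Gamma(t)+Q-1.
\]
By definition, $T=tQ+(1-t)\Omega(t)+t\Gamma(t)$. By Lemma~\ref{le:tor}, the Poincar\'e series of $\Tor^R(I_k,\Q)$, divided by $t^{|\tau_k|}$, is
\[
t^2+(1-t^2)Z(t)+t(1+t)N(t)=T.
\]

\subsection{End of the proof of Proposition~\ref{prop:algebra}}
Let $k=n+2$. The Koszul algebra of $R$ is acyclic. So the connecting map identifies $\tH^*(D_n)$ with $\Tor^R(I_k,\Q)$, raising the degree by $1$ and $\epsilon$ by $3$. This gives the series in (2), and it gives (4).

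A class of $\Tor^R(I_k,\Q)$ with $\epsilon=|\tau_k|+s$ corresponds to level $b_n+s$. On the three summands of Lemma~\ref{le:tor} we have, respectively,
\[
s=2,\qquad0\leq s\leq g+1,\qquad g-1\leq s\leq2g-1.
\]
If $g\geq2$, the value $s=0$ occurs only for $\tau_k$, and $s=s_0$ occurs on $a\Omega^{2g}\tau_k$. If $g=1$, the value $s=s_0$ occurs on $(\Omega^2/\Q\theta)\tau_k$. This proves (2).

By \eqref{eq:action}, $\Tor^R(I_{k-1}/I_k,\Q)=(\Omega/\theta\Omega\oplus a\Gamma)\tau_{k-1}$. On this space $\epsilon\leq|\tau_{k-1}|+2g-1$. The cokernel of the map in (3) embeds in it, which gives the statement about levels. Its Poincar\'e series is
\[
t^{2(n+g)}\big((1-t^2)\Omega(t)+t(1+t)\Gamma(t)\big)=t^{2(n+g)}(1+t)(T-tQ).
\]
If $P$ is the series of the image in (3), the long exact sequence gives
\[
\big(t^{2(n+g)+1}T-P\big)+t\big(t^{2(n+g)-1}T-P\big)=t^{2(n+g)}(1+t)(T-tQ).
\]
Hence $P=t^{2(n+g)+1}Q$, which proves (3).

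Finally let $g=1$. By the duality we may assume $i=0$. The Poincar\'e series of $R/I_2$ is
\[
\frac{(1+t^3)^2-t^4(1+t)^2}{(1-t^2)^2}=\frac{1+t^2+2t^3}{1-t^2}.
\]
On the family of sums of two line bundles of degree $0$, with $p$ on one of them, \eqref{eq:restriction} holds with $j=0$ and $y=\pm z$. So $1,\alpha,\psi_1,\psi_2$ are independent over $\Q[y]$ in $R/I_2$. By the Poincar\'e series, they form a basis. Thus $R/(I_2,y)=\Q\oplus A$, where $A$ is spanned by $\alpha,\psi_1,\psi_2$, and $A^2=0$ for degree reasons. The algebra $D_0$ is quasi-isomorphic to $(\Q\oplus A)\otimes\Lambda(a)\otimes\Q[v]$. There, every cocycle of positive degree lies in the square zero ideal generated by $A$. Any homogeneous choice of representing cocycles therefore gives the quasi-isomorphism in (5). \qed

\end{document}
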